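\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde{\gamma}}

\begin{document}

\title[Strong Haagerup inequalities for all exponents]{Strong Haagerup inequalities for all exponents on non-Kac free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Youn's strong Haagerup inequalities on non-Kac free orthogonal quantum groups $O_F^+$ from the pair $(L^2,L^\infty)$ to all pairs $(L^p,L^r)$ with $1\le p<r\le\infty$, remove the assumption of homogeneity, and show that the resulting inequalities are optimal. As applications, we characterize the central $L^p$-$L^r$ multipliers, find exactly when the heat semigroup maps $L^p$ into $L^r$, and obtain the critical Sobolev type inequality for each of Kosaki's embeddings.
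\end{abstract}

\maketitle

\section{Introduction}

Haagerup's inequality \cite{Ha79} bounds the operator norm of a function supported on the words of length $k$ in a free group by $k+1$ times its $\ell^2$-norm. Kemp and Speicher \cite{KS07} found that the factor drops to the order $\sqrt{k+1}$ if no inverse of a generator occurs. Such {\it strong Haagerup inequalities} are now known with operator coefficients \cite{dlS09}, for $U_N^+$ \cite{Br12} and for $q$-circular systems \cite{KM24}.

On the free orthogonal quantum groups $O_F^+$, Vergnioux \cite{Ve07} obtained the factor $k+1$ in the Kac case, and Brannan, Vergnioux and Youn \cite{BVY21} obtained $(k+1)\norm{F}^{2k}$ in the non-Kac case. The best non-Kac result known to us is due to Youn \cite{Yo22}. Give the generator $u_{ij}$ the weight $(F^*F)_{ii}(F^*F)_{jj}$. For $\rho>0$, let $\cP_\rho$ be the space of polynomials in whose monomials the last $b$ weights have product at most $\rho^b$, for every $b$ (see Section \ref{sec:words}). The space $\cP_{\norm{F}^4}$ contains all polynomials. With $\rho_+=\max\{\rho,1\}$, the main theorem \cite[Theorem 3.1]{Yo22} gives
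\begin{equation}\label{eq:youn}
\norm{f}_{L^\infty(O_F^+)}\lesssim \rho_+^{k/2}\norm{f}_{L^2(O_F^+)}
\end{equation}
for $\rho\neq1$ and all {\it homogeneous} $f\in\cP_\rho$ of degree $k$. Later work treats central Fourier series \cite{Yo24}, twisted Hausdorff--Young inequalities \cite{Yo25} and Nikolskii inequalities \cite{WY26} on general quantum groups, and $L^p$-$L^r$ multipliers in the tracial case \cite{Zh22}.

We extend \eqref{eq:youn} to all exponents and to non-homogeneous polynomials. For $1\le p<r\le\infty$, put
\begin{equation}\label{eq:s}
\delta=\frac1p-\frac1r,\qquad s=s(p,r)=\begin{cases}\infty&\text{if }1<p<r<\infty,\\ 2&\text{if exactly one of $p=1$, $r=\infty$ holds},\\ 1&\text{if }(p,r)=(1,\infty).\end{cases}
\end{equation}
Write $f_k$ for the component of degree $k$ of $f$. Our main result, Theorem \ref{thm:main}, is that
\begin{equation}\label{eq:main-intro}
\Big\Vert\sum_{k\ge0}\psi(k)\rho_+^{-k\delta}f_k\Big\Vert_{L^r(O_F^+)}\lesssim\norm{\psi}_{\ell^s}\norm{f}_{L^p(O_F^+)}
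\end{equation}
for $\rho\ne1$, all $f\in\cP_\rho$ and all complex sequences $\psi$. For a single degree and $p\le2$, this follows from \eqref{eq:youn} by log-convexity. Two features are new. For $p>2$ the exponential rate itself improves; for example, $\norm{f}_{L^\infty}\lesssim\norm{F}^{4k/p}\norm{f}_{L^p}$ in degree $k$. For $1<p<r<\infty$ all degrees can be summed at the critical rate, with arbitrary bounded coefficients.

When $\rho<1$, all $L^p$-norms with $p<\infty$ are equivalent on the whole of $\cP_\rho$ (Proposition \ref{prop:small}). Hence the norm formula of \cite{Yo22} for homogeneous analytic polynomials holds for all analytic polynomials if $p<\infty$ (Example \ref{ex}). At the excluded value $\rho=1$, we recover the factor $\sqrt{k+1}$ of Kemp and Speicher (Proposition \ref{prop:critical}).

In Section \ref{sec:mult} we show that \eqref{eq:main-intro} with $\rho=\norm F^4$ is sharp for each individual symbol. The central multiplier $T_\varphi f=\sum_k\varphi(k)f_k$ satisfies
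\begin{equation}
\norm{T_\varphi}_{L^p\to L^r}\approx\big\Vert\big(\varphi(k)\norm{F}^{4k\delta}\big)_{k\geq 0}\big\Vert_{\ell^s}.
\end{equation}
The case $(p,r)=(2,\infty)$, $\varphi>0$ is \cite[Theorem 4.1]{Yo22}. We allow complex symbols, except in the lower bound at $(p,r)=(1,\infty)$, where we need $\varphi\ge0$. Section \ref{sec:kosaki} determines the critical rate for all of Kosaki's embeddings, including the symmetric one, and shows that it is attained. The influence of the modular group on $L^p$-$L^2$ smoothing was observed earlier, for $q$-Araki--Woods algebras, by Lee and Ricard \cite{LR11}.

The proofs use the block matrices of Buchholz \cite{Bu99}, which Freslon \cite{Fr13} adapted to $O_F^+$. We assemble the blocks of all degrees into one Hankel type operator and bound it by $\norm f_{L^\infty}$, uniformly in the degree. This gives an inequality for a square function. We then remove the square function by moving powers of the density of the Haar state between two factors.

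\section{Preliminaries}

Constants in $\lesssim$ and $\approx$ depend only on $F$, $\rho$ and the exponents involved. We write $\norm{\cdot}_p$ for the norm of $L^p(O_F^+)$.

\subsection{Free orthogonal quantum groups}

Let $\overline FF=\pm\mathrm{Id}_N$ with $F$ not unitary. The $*$-algebra $\Pol=\Pol(O_F^+)$ is generated by the entries of a unitary matrix $u=(u_{ij})$ subject to $u=F(u_{ij}^*)F^{-1}$. Its Haar state is denoted by $h$. By \cite[Lemma 2.1]{Yo22} we may assume that
\[
F=\sum_{i=1}^N\lambda_ie_{i\bar i},\qquad \bar i=N+1-i,\qquad \lambda_i\in\mathbb R,\qquad |\lambda_1|\le\dots\le|\lambda_N|.
\]
Then $Q=F^*F$ is diagonal with entries $Q_i=\lambda_i^{-2}=Q_{\bar i}^{-1}$. Put $\kappa=\norm F^4=Q_1^2>1$, and define $q\in(0,1)$ by $N_q=\mathrm{Tr}(Q)=q+q^{-1}$. We use the notation
\[
\gamma_n=\prod_{j=1}^n(1-q^{2j}),\qquad \tg_n=\sqrt{\gamma_n\gamma_{n+1}},\qquad d_n=q^{-n}\,\frac{1-q^{2n+2}}{1-q^2}.
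\]

Let $H=\Comp^N$. The $k$-th irreducible representation acts on a subspace $H_k\subseteq H^{\otimes k}$, has quantum dimension $d_k$, and $H_k\otimes H_n\cong\bigoplus_{b=0}^{\min(k,n)}H_{k+n-2b}$ \cite{Ba96}. The space $H_k$ is the joint kernel of the contractions of adjacent legs with $t_1=\sum_i\lambda_{\bar i}e_i\otimes e_{\bar i}$. Let $P_k$ be the projection onto $H_k$, and put $t_0=1$ and $t_{b+1}=(1\otimes t_b\otimes1)t_1$. Then $(P_b\otimes 1)t_b=(1\otimes P_b)t_b$. Writing $1_a$ for the identity on $a$ legs, the intertwiner
\[
V_{a,b,m}=(P_{a+b}\otimes P_{b+m})(1_a\otimes t_b\otimes1_m)P_{a+m}
\]
satisfies the theta-net formula (\cite[Lemma 4.8]{Ve07}, \cite{BC18})
\begin{equation}\label{eq:theta}
V_{a,b,m}^*V_{a,b,m}=\frac{\Theta(a,b,m)}{d_{a+m}}P_{a+m},\qquad
\Theta(a,b,m)=\frac{q^{-a-b-m}}{1-q^2}\cdot\frac{\gamma_a\gamma_b\gamma_m\gamma_{a+b+m+1}}{\gamma_{a+b}\gamma_{a+m}\gamma_{b+m}}.
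\end{equation}

We also need the following identity for integers $0\le2M\le L$:
\begin{equation}\label{eq:qid}
\sum_{j=0}^M\frac{(-1)^jq^{j(j-1)}\,\gamma_{L-j}}{\gamma_j\gamma_{M-j}\gamma_{L-M-j+1}}=\begin{cases}(1-q^{2L+2})^{-1},&M=0,\\0,&M\ge1.\end{cases}
\end{equation}
Indeed, for $M\ge1$ the quotient $\gamma_{L-j}/\gamma_{L-M-j+1}$ is a polynomial of degree $M-1$ in $q^{-2j}$. By the $q$-binomial theorem, $\sum_j(-1)^jq^{j(j-1)}\frac{\gamma_M}{\gamma_j\gamma_{M-j}}y^j=\prod_{i=0}^{M-1}(1-yq^{2i})$, and this vanishes at $y=q^{-2i}$ for $0\le i<M$.

\subsection{Schur orthogonality and expansions in words}\label{sec:words}

A {\it letter} is a pair $\sigma=(i,j)$ with $1\le i,j\le N$. Its conjugate is $\bar\sigma=(\bar i,\bar j)$ and its weight is $w(\sigma)=Q_iQ_j\in[\kappa^{-1},\kappa]$. For a word $\nu=\sigma_1\cdots\sigma_b$, put $|\nu|=b$, $\bar\nu=\bar\sigma_b\cdots\bar\sigma_1$ and $w(\nu)=\prod_l w(\sigma_l)=w(\bar\nu)^{-1}$.

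Let $K=\overline H\otimes H$, with basis $e_{(i,j)}=\overline{e_i}\otimes e_j$. The words index an orthonormal basis $(e_\nu)$ of $\cF=\bigoplus_{k\ge0}K^{\otimes k}$, and $x(\nu)$ denotes a coordinate of $x\in\cF$. On $K^{\otimes k}=\overline{H^{\otimes k}}\otimes H^{\otimes k}$ put $\Pi_k=\overline{P_k}\otimes P_k$, and let $\Pi=\bigoplus_k\Pi_k$.

For $\xi,\eta\in H^{\otimes k}$ let $u(\xi,\eta)=\sum_{I,J}\overline{\xi_I}\eta_J\,u_{i_1j_1}\cdots u_{i_kj_k}$. By Schur orthogonality,
\begin{equation}\label{eq:ident}
\overline\xi\otimes\eta\longmapsto\sqrt{d_k}\;u\big((Q^{1/2})^{\otimes k}\xi,\eta\big),\qquad\xi,\eta\in H_k,
\end{equation}
is a unitary from $\Pi_k\cF$ onto the space $\Pol_k$ of homogeneous polynomials of degree $k$. We use it to identify $L^2(O_F^+)$ with $\Pi\cF$. The operator $\nabla e_\nu=w(\nu)e_\nu$ commutes with $\Pi$ and restricts to the modular operator of $h$.

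Let $\Omega_\rho$ be the set of words all of whose final segments $\nu$ satisfy $w(\nu)\le\rho^{|\nu|}$, and define
\[
\cP_\rho=\{f\in\Pol: f\text{ is supported in }\Omega_\rho\}.
\]
Thus $\cP_\kappa=\Pol$. For homogeneous $f$, the hypothesis $M_f(l,n)\le R^{k+n-l}$ of \cite[Theorem 3.1]{Yo22} says exactly that $f\in\cP_{R^4}$.

\subsection{Complex interpolation}

We take $L^p(O_F^+)=(L^\infty(O_F^+),L^1(O_F^+))_{1/p}$ with respect to the embedding $x\mapsto h(\,\cdot\,x)$. The following facts can be found in \cite{Ko84,PX03}. If $D$ is the density of $h$, then $\norm f_p$ is the norm of $fD^{1/p}$ in Haagerup's $L^p$-space, where H\"older's inequality holds. For $f\in\Pol$ and $\eps\ge0$ we have $D^\eps f=(\nabla^\eps f)D^\eps$ and
\begin{equation}\label{eq:dual}
\norm f_p=\sup\{|h(g^*f)|:g\in\Pol,\ \norm g_{p'}\le1\},\qquad \tfrac1p+\tfrac1{p'}=1.
\end{equation}

For a finite matrix $g=[g_{\alpha\beta}]$ over $\Pol$, let $\norm g_p$ be the $L^p$-norm of $[g_{\alpha\beta}D^{1/p}]$, with the usual trace on matrices. These norms form a complex interpolation scale, and $\norm g_2^2=\sum\norm{g_{\alpha\beta}}_2^2$. They do not increase under multiplication by contractive scalar matrices, or under $\nabla^{it}$ ($t\in\mathbb R$) applied entrywise.

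We will apply Stein interpolation to matrix-valued maps of $f$. Each finite corner of these matrices depends on only finitely many $f_k$. Hence the endpoint estimates extend from $\Pol$ to $L^p$ by density, using Kaplansky's theorem if $p=\infty$.

\section{Strong Haagerup inequalities}

For $\xi\in H^{\otimes(a+b)}$ define $Y_{a,b}(\xi)=(1_a\otimes t_b^*)(\xi\otimes1_b):H^{\otimes b}\to H^{\otimes a}$. Note that
\begin{equation}\label{eq:PYP}
Y_{a,b}((P_a\otimes P_b)\xi)=P_aY_{a,b}(\xi)P_b.
\end{equation}
For finitely supported $x\in\cF$, let $A_{a,b}(x):K^{\otimes b}\to K^{\otimes a}$ depend linearly on the component of $x$ of degree $a+b$, with $A_{a,b}(\overline\xi\otimes\eta)=\overline{Y_{a,b}(\xi)}\otimes Y_{a,b}(\eta)$. Put $A_a(x)=\sum_bA_{a,b}(x)$ and $A(x)=\sum_aA_a(x)$. This operator on $\cF$ has entries
\begin{equation}\label{eq:entries}
A(x)_{\mu,\bar\nu}=\pm w(\nu)^{1/2}x(\mu\nu),
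\end{equation}
with signs depending only on $\nu$. Comparison with the Hilbert--Schmidt norm gives
\begin{equation}\label{eq:HS}
\norm{A_{a,b}(f)}\le\rho^{b/2}\norm{f_{a+b}}_2,\qquad f\in\cP_\rho.
\end{equation}

We will use a simple fact about block matrices $Z=[Z_{a,b}]$ on $\cF$.
\begin{itemize}
\item[(S)] If $\chi(n)=\chi(\infty)+O(q^{2n})$, then multiplying each block $Z_{a,b}$ by $\chi(a+m)$, by $\chi(b+m)$ or by $\chi(a+b+m)$ is a bounded map on $B(\cF)$, uniformly in $m\ge0$.
\end{itemize}
The first two cases are products with diagonal operators. The third holds because each anti-diagonal part of $Z$ has norm at most $\norm Z$. The fact applies to $\gamma_n^{\pm1}$, $\tg_n^{\pm1}$ and $1-q^{2n+2}$.

Identify $\cF\otimes K^{\otimes m}$ with $\bigoplus_{n\ge m}K^{\otimes n}$ and put $\Phi_m(Z)=\Pi(Z\otimes1_m)\Pi$. These maps are contractions, and $\Phi_j\Phi_m=\Phi_{j+m}$ because $\Pi_{n+j}\le\Pi_n\otimes1_j$. Finally, put
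\[
X_{a,b}(Z)=\sum_{m\ge0}c(a,b,m)\Phi_m(Z_{a,b}),\qquad
c(a,b,m)=\frac{\tg_{a+b}\tg_{a+m}\tg_{b+m}}{\tg_0\gamma_a\gamma_b\gamma_m\gamma_{a+b+m+1}}\approx1.
\]
The first part of the next lemma is essentially contained in the proof of \cite[Proposition 4.5]{Fr13}.

\begin{lemma}\label{lem:product}
\begin{enumerate}
\item For $f\in\Pol$, we have $f_k=\sum_{a+b=k}X_{a,b}(A(f))$ as operators on $L^2(O_F^+)$.
\item If $Z$ has finitely many non-zero blocks, then the operator matrix $[X_{a,b}(Z)]_{a,b\ge0}$ has norm $\lesssim\norm Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi,\eta\in H_k$ and $\xi',\eta'\in H_n$. Write $a=k-b$ and $m=n-b$. The fusion rules and \eqref{eq:theta} give
\[
u(\xi,\eta)u(\xi',\eta')=\sum_{b=0}^{\min(k,n)}\frac{d_{a+m}}{\Theta(a,b,m)}\,u\big(V_{a,b,m}^*(\xi\otimes\xi'),V_{a,b,m}^*(\eta\otimes\eta')\big).
\]
Here $V_{a,b,m}^*(\xi\otimes\xi')=P_{a+m}(Y_{a,b}(\xi)\otimes1_m)\xi'$, and $V_{a,b,m}$ intertwines the tensor powers of $Q$. In the normalization \eqref{eq:ident}, the coefficient becomes $\sqrt{d_{a+b}d_{b+m}d_{a+m}}/\Theta(a,b,m)=c(a,b,m)$.

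(2) The matrix is the direct sum over $m$ of its parts from $\bigoplus_b\Pol_{b+m}$ to $\bigoplus_a\Pol_{a+m}$, together with a zero operator. The $m$-th part is a compression of $[c(a,b,m)Z_{a,b}]_{a,b}\otimes1_m$. Now apply (S).
\end{proof}

The next lemma goes in the opposite direction, from $f$ to $A(f)$. Freslon \cite{Fr13} used a recursion between blocks to obtain bounds that are polynomial in the degree. To obtain a uniform bound, we invert Lemma \ref{lem:product}(1) in closed form, in the way that Bailey pairs are inverted \cite{An86}.

\begin{lemma}\label{lem:hankel}
Let $f\in\Pol$, let $x\in\cF$ be finitely supported, and let $2\le p\le\infty$. Then, uniformly in $a\geq0$,
\begin{enumerate}
\item $\norm{A(f)}\lesssim\norm f_\infty$,
\item $\Vert A_a(f)\nabla^{1/p}\Vert\lesssim\norm f_p$,
\item $\norm{A_a(\Pi x)}\lesssim\norm{A_a(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
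(1) Regard $f$ as an operator and put
\[
B_{l,n}=\frac{\Pi_lf\Pi_n}{\tg_l\tg_n},\qquad A'_{a,b}=\frac{\tg_{a+b}}{\tg_0\gamma_a\gamma_b}A_{a,b}(f).
\]
Then $\norm B\lesssim\norm f_\infty$, and $\Phi_0(A')=A'$ by \eqref{eq:PYP}. Lemma \ref{lem:product}(1) reads
\[
B_{l,n}=\sum_{m=0}^{\min(l,n)}\frac{\Phi_m(A'_{l-m,n-m})}{\gamma_m\gamma_{l+n-m+1}}.
\]
It follows that
\[
A'_{l,n}=(1-q^{2(l+n)+2})\sum_{j=0}^{\min(l,n)}(-1)^jq^{j(j-1)}\frac{\gamma_{l+n-j}}{\gamma_j}\Phi_j(B_{l-j,n-j}).
\]
Indeed, after substitution the coefficient of $\Phi_M(A'_{l-M,n-M})$ in the sum is the left side of \eqref{eq:qid} with $L=l+n$. Thus
\[
\Big[\frac{A'_{l,n}}{1-q^{2(l+n)+2}}\Big]_{l,n}=\sum_{j\ge0}\frac{(-1)^jq^{j(j-1)}}{\gamma_j}\,\Phi_j\big([\gamma_{l+n+j}B_{l,n}]_{l,n}\big).
\]
By (S), we get $\norm{A(f)}\lesssim\norm{A'}\lesssim\sum_jq^{j(j-1)}\norm B\lesssim\norm f_\infty$.

(2) Consider $A_a(f)\nabla^z$. For $\operatorname{Re}z=0$ its norm is $\lesssim\norm f_\infty$ by (1). For $\operatorname{Re}z=\frac12$ its Hilbert--Schmidt norm is at most $\norm f_2$ by \eqref{eq:entries}. Stein interpolation gives the claim.

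(3) Let $L=a+b$ and $U_j=1_{a-j}\otimes t_jt_j^*\otimes1_{b-j}$. We use the expansion
\begin{equation}\label{eq:JW}
P_L=\sum_{j=0}^{\min(a,b)}z_j(a,b)\,(P_a\otimes P_b)U_j(P_a\otimes P_b),\qquad
z_j(a,b)=\frac{(-1)^jq^{j^2}\gamma_a\gamma_b\gamma_{L-j}}{\gamma_{a-j}\gamma_{b-j}\gamma_j\gamma_L}.
\end{equation}
It is known in skein theory (cf.\ \cite{Ki07}), and can be checked as follows. The $j$-th operator in the sum is $W_jW_j^*$, where
\[
W_j=(P_a\otimes P_b)(1_{a-j}\otimes t_j\otimes1_{b-j}):H_{a-j}\otimes H_{b-j}\to H_a\otimes H_b.
\]
On the summand $H_{L-2M}$ of $H_a\otimes H_b$, it vanishes if $j>M$. If $j\le M$, then $W_jV_{a-M,M-j,b-M}=V_{a-M,M,b-M}$, so it acts there as the scalar
\[
\frac{\Theta(a-M,M,b-M)}{\Theta(a-M,M-j,b-M)}=q^{-j}\frac{\gamma_M\gamma_{L-M+1}\gamma_{a-j}\gamma_{b-j}}{\gamma_{M-j}\gamma_{L-M-j+1}\gamma_a\gamma_b}.
\]
So \eqref{eq:JW} follows from \eqref{eq:qid}.

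Write $t_j=\sum_I t_Ie_I\otimes e_{\bar I}$, where $\bar I$ is the reversed conjugate of the multi-index $I$. Then $t_I^2$ is the $I$-th entry of $Q^{\otimes j}$, and $t_It_{\bar I}$ is a sign independent of $I$. Consequently, $Y_{a,b}(U_j\xi)$ is obtained from $Y_{a,b}(\xi)$ by applying the map $T\mapsto\mathrm{Tr}(QT)1_H$ on each of the last $j$ legs. This map is completely positive and has norm $N_q$.

Now fix $a$ and $i,j\le a$, and put $n=\max(i,j)$. The part of a row $A_a(x)$ with $b\ge n$ belongs to $B(\cF,K^{\otimes(a-n)})\otimes B(K^{\otimes n})$. Applying $\overline{U_i}\otimes U_j$ to $x$ in all these degrees acts on this part as $\mathrm{id}\otimes\Psi_{ij}$, where $\Psi_{ij}$ is completely positive, has norm $N_q^{i+j}$, and does not depend on $b$. The projections $\Pi_a\otimes\Pi_b$ act by compression, by \eqref{eq:PYP}. The factor $z_i(a,b)z_j(a,b)$ acts as right multiplication by a diagonal operator of norm $\lesssim q^{i^2+j^2}$. Expanding $\Pi_L=\overline{P_L}\otimes P_L$ by \eqref{eq:JW}, we obtain
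\[
\norm{A_a(\Pi x)}\lesssim\sum_{i,j\ge0}q^{i^2+j^2}N_q^{i+j}\norm{A_a(x)}\lesssim\norm{A_a(x)}.\qedhere
\]
\end{proof}

We pass from square functions to sums by a non-commutative version of a classical device, in which H\"older's inequality with two neighbouring exponents gives decay off the diagonal.

\begin{lemma}\label{lem:sum}
Let $R>1$, $2\le r<\infty$, $0<\eps\le\frac1r$ and $\frac1{r_\pm}=\frac1r\pm\eps$. For finitely many matrices $g_k$ of the same size over $\Pol$, we have
\begin{align}
\Big\Vert\sum_kg_k\Big\Vert_r^2&\le\frac2{1-R^{-\eps}}\prod_\pm\norm{\row_k(R^{\pm k\eps}g_k)}_{r_\pm},\label{eq:row}\\
\Big\Vert\sum_kg_k\Big\Vert_r^2&\le\frac2{1-R^{-\eps}}\prod_\pm\norm{\col_k(R^{\pm k\eps}\nabla^{\pm\eps}g_k)}_{r_\pm}.\label{eq:col}
\end{align}
\end{lemma}

\begin{proof}
Put $x_k=g_kD^{1/r}$. The left side is the Haagerup $L^{r/2}$-norm of $\sum_{k,l}x_kx_l^*$. It is therefore at most twice the sum over $n\ge0$ of the norms of
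\[
\sum_kx_kx_{k+n}^*=R^{-n\eps}\sum_k\big(R^{-k\eps}g_kD^{1/r_-}\big)\big(R^{(k+n)\eps}g_{k+n}D^{1/r_+}\big)^*.
\]
H\"older's inequality gives \eqref{eq:row}. For \eqref{eq:col}, argue in the same way with
\[
x_k^*x_{k+n}=\big((\nabla^{-\eps}g_k)D^{1/r_-}\big)^*\big((\nabla^{\eps}g_{k+n})D^{1/r_+}\big).\qedhere
\]
\end{proof}

To use interpolation and duality, we need operators defined on all of $\Pol$. For $\rho>1$ put $E=\Pi1_{\Omega_\rho}\Pi$, where $1_{\Omega_\rho}$ is the coordinate projection on $\cF$. For $\rho<1$ let $E$ be the orthogonal projection onto the closure of $\cP_\rho$. In both cases $E$ is a self-adjoint contraction on $L^2(O_F^+)$ which preserves each $\Pol_k$ and fixes $\cP_\rho$ pointwise.

\begin{proposition}\label{prop:large}
Let $\rho>1$ and $2\le p<r\le\infty$. Then
\[
\norm{\row_k(\rho^{-k\delta}Ef_k)}_r\lesssim\norm f_p,\qquad f\in\Pol.
\]
\end{proposition}

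\begin{proof}
First let $r=\infty$. Put $x=\sum_k\rho^{-k/p}1_{\Omega_\rho}f_k$ and $g=\Pi x$, so that $g_k=\rho^{-k/p}Ef_k$. The matrix $A_a(x)$ is obtained from $A_a(f)\nabla^{1/p}$ by multiplying the $(\mu,\bar\nu)$ entry by
\[
\rho^{-a/p}\,1_{\Omega_\rho}(\mu\nu)\big(w(\nu)\rho^{-|\nu|}\big)^{1/p}\in[0,\rho^{-a/p}].
\]
Let $m(\mu)$ be the maximum of $w(\mu')\rho^{-|\mu'|}$ over the final segments $\mu'$ of $\mu$. Then $\mu\nu\in\Omega_\rho$ if and only if $\nu\in\Omega_\rho$ and $m(\mu)w(\nu)\rho^{-|\nu|}\le1$. So on the rows with a given value of $m(\mu)$, the multiplier depends only on the column. The number $w(\mu')\rho^{-|\mu'|}$ is determined by how often each letter occurs in $\mu'$, so $m$ takes at most $(a+1)^{N^2}$ values on words of length $a$. Lemma \ref{lem:hankel}(2),(3) now gives
\[
\norm{A_a(g)}\lesssim\norm{A_a(x)}\lesssim(a+1)^{N^2}\rho^{-a/p}\norm f_p.
\]
By Lemma \ref{lem:product}, applied with $Z=A_a(g)$ for each $a$,
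\[
\norm{\row_k(g_k)}_\infty\le\sum_a\norm{\row_b\big(X_{a,b}(A(g))\big)}\lesssim\sum_a\norm{A_a(g)}\lesssim\norm f_p.
\]

For $r<\infty$, define $p_0\in[2,\infty)$ by $(1-\frac2r)/p_0=\delta$. The analytic family $f\mapsto\row_k(\rho^{-k(1-z)/p_0}Ef_k)$ is uniformly bounded from $L^{p_0}$ to $L^\infty$ for $\operatorname{Re}z=0$. It is contractive from $L^2$ to $L^2$ for $\operatorname{Re}z=1$. Interpolate at $z=2/r$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\rho<1$. There is a constant $C=C(F,\rho)$ such that
\[
\norm f_r\le C\sqrt r\,\norm f_2,\qquad f\in\cP_\rho,\quad2\le r<\infty.
\]
Consequently, $\norm f_p\approx\norm f_2$ on $\cP_\rho$ for each $1\le p<\infty$.
\end{proposition}

\begin{proof}
For $j\ge0$, let $\cP_\rho^j$ consist of the elements of $\cP_\rho$ supported on words with $\rho^{j+1}<w\le\rho^j$. Since $\nabla$ commutes with $\Pi$, the space $\cP_\rho$ is the orthogonal sum of these spaces. We claim that
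\begin{equation}\label{eq:window}
\norm g_\infty\lesssim\norm g_2,\qquad g\in\cP_\rho^j,\quad\text{uniformly in }j.
\end{equation}

Fix $b$, and let $\mathcal M$ be the set of words $\mu$ such that $g(\mu\nu)\ne0$ for some $\nu$ of length $b$. Suppose that $\mu$ and $\mu\mu'$ are in $\mathcal M$, with corresponding words $\nu$ and $\nu'$. Then
\[
\rho<\frac{w(\mu\mu'\nu')}{w(\mu\nu)}=\frac{w(\mu'\nu')}{w(\nu)}\le\rho^{|\mu'|}\kappa^b,
\]
so $|\mu'|\lesssim b+1$. Thus every word has $\lesssim b+1$ initial segments in $\mathcal M$.

For a unit vector $\xi\in\Pi\cF$, put $\zeta_a=\sum_mc(a,b,m)(A_{a,b}(g)\otimes1_m)\xi$. This vector is supported on words whose initial segment of length $a$ lies in $\mathcal M$, and $\norm{\zeta_a}\lesssim\rho^{b/2}\norm{g_{a+b}}_2$ by \eqref{eq:HS}. Since the supports overlap $\lesssim b+1$ times,
\[
\Big\Vert\sum_aX_{a,b}(A(g))\xi\Big\Vert^2=\Big\Vert\Pi\sum_a\zeta_a\Big\Vert^2\lesssim(b+1)\sum_a\norm{\zeta_a}^2\lesssim(b+1)\rho^b\norm g_2^2.
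\]
Taking square roots and summing over $b$ proves \eqref{eq:window}.

Now write $f=\sum_jf^j$ with $f^j\in\cP_\rho^j$, and apply \eqref{eq:col} with $R=1/\rho$ and $\eps=1/r$. The element $R^{\pm j\eps}\nabla^{\pm\eps}f^j$ lies in $\cP_\rho^j$ and has $L^2$-norm at most $\rho^{-1/2}\Vert f^j\Vert_2$. Also, $\norm{\col_j(g_j)}_{r_\pm}\le(\sum_j\norm{g_j}_\infty^2)^{1/2}$ for any $g_j\in\Pol$. So \eqref{eq:window} yields
\[
\norm f_r^2\le\frac{C'(F,\rho)}{1-\rho^{1/r}}\norm f_2^2\le C^2r\norm f_2^2.
\]
The equivalence for $p<2$ follows by log-convexity of the norms.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $O_F^+$ be of non-Kac type, let $0<\rho\ne1$ and $1\le p<r\le\infty$, and let $\delta,s$ be as in \eqref{eq:s}. For all $f\in\cP_\rho$ and $\psi\in\ell^s$,
\begin{equation}\label{eq:main}
\Big\Vert\sum_{k\ge0}\psi(k)\rho_+^{-k\delta}f_k\Big\Vert_r\lesssim\norm\psi_{\ell^s}\norm f_p.
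\end{equation}
In particular, \eqref{eq:main} holds for every polynomial $f$ with $\rho=\norm F^4$.
\end{theorem}

\begin{proof}
Denote the sum by $S_\psi^\delta f$. We first show that, for $2\le p<r\le\infty$,
\begin{equation}\label{eq:withE}
\Vert S_\psi^\delta Ef\Vert_r\lesssim\norm\psi_{\ell^s}\norm f_p,\qquad f\in\Pol.
\end{equation}

Let $\rho>1$. If $r=\infty$, multiply the row in Proposition \ref{prop:large} by the scalar column $\psi$. If $r<\infty$, choose $0<\eps<\min\{\frac1r,\delta\}$ and apply \eqref{eq:row} with $R=\rho$ and $g_k=\psi(k)\rho^{-k\delta}Ef_k$. Since $\delta\mp\eps=\frac1p-\frac1{r_\pm}$, Proposition \ref{prop:large} bounds both resulting rows by a constant times $\norm\psi_{\ell^\infty}\norm f_p$.

Let $\rho<1$. It suffices to take $p=2$. For $r<\infty$, use Proposition \ref{prop:small}. For $r=\infty$, Lemma \ref{lem:product} and \eqref{eq:HS} give $\norm{Ef_k}_\infty\lesssim\norm{f_k}_2$, and we sum by the Cauchy--Schwarz inequality.

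The adjoint of $S_\psi^\delta E$ on $L^2$ is $S_{\overline\psi}^\delta E$, and $s(r',p')=s(p,r)$. By \eqref{eq:dual}, the estimate \eqref{eq:withE} therefore also holds for $1\le p<r\le2$. Since $E$ fixes $\cP_\rho$, this proves \eqref{eq:main} unless $p<2<r$.

In the remaining case, $\frac1{s(p,r)}=\frac1{s(p,2)}+\frac1{s(2,r)}$. Hence we can factor $\psi=\psi_1\psi_2$ with $\norm{\psi_1}_{\ell^{s(p,2)}}\norm{\psi_2}_{\ell^{s(2,r)}}=\norm\psi_{\ell^s}$. Then $S_\psi^\delta=S_{\psi_2}^{1/2-1/r}S_{\psi_1}^{1/p-1/2}$. Both factors preserve $\cP_\rho$, so the cases already proved apply.
\end{proof}

\begin{example}\label{ex}
Let $n$ be the number of indices with $|\lambda_i|<1$. Consider any analytic polynomial
\[
f=\sum_{k\ge0}\ \sum_{I,J\in\{1,\dots,n\}^k}x_{IJ}\,u_{i_1j_1}\cdots u_{i_kj_k}.
\]
Then $\nabla^{1/p}(f^*)\in\cP_\rho$ with $\rho=\lambda_n^4<1$, and $\norm f_p=\Vert\nabla^{1/p}(f^*)\Vert_p$. For $1\le p<\infty$, Proposition \ref{prop:small} and Schur orthogonality give
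\[
\norm f_p\approx\Big(\sum_{k\ge0}\frac1{d_k}\sum_{I,J}|x_{IJ}|^2\,|\lambda_{i_1}\cdots\lambda_{i_k}|^{\frac4p}\,|\lambda_{j_1}\cdots\lambda_{j_k}|^{\frac4p-2}\Big)^{1/2}.
\]
The homogeneous case is \cite[Example 3.4]{Yo22}.
\end{example}

As in \cite[Theorem 3.5]{Yo22}, optimality can be seen on polynomials in one generator.

\begin{theorem}\label{thm:optimal}
Suppose that $i\ne\bar i$, $j\ne\bar j$ and $\rho=Q_iQ_j\ne1$, so that $\Comp[u_{ij}]\subseteq\cP_\rho$. Let $1<p<r\le\infty$. If a complex sequence $\psi$ satisfies $\Vert S_\psi^\delta f\Vert_r\le C\norm f_p$ for all $f\in\Comp[u_{ij}]$, then $\norm\psi_{\ell^s}\lesssim C$.
\end{theorem}

\begin{proof}
The vectors $e_i^{\otimes k}$ and $e_j^{\otimes k}$ lie in $H_k$. Thus $v_k=e_{(i,j)}^{\otimes k}=\sqrt{d_k}\,Q_i^{k/2}u_{ij}^k$ is a unit vector in $\Pol_k$, and $\nabla v_k=\rho^kv_k$. For $1\le p<\infty$ we have
\begin{equation}\label{eq:test}
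\Big\Vert\sum_kx_k\rho_+^{k(\frac1p-\frac12)}v_k\Big\Vert_p\lesssim\norm x_{\ell^2}.
\end{equation}
For $p>2$ this is Theorem \ref{thm:main} for the pair $(2,p)$. For $p\le2$ and $\rho<1$ it is trivial. For $p\le2$ and $\rho>1$ it follows from H\"older's inequality, since $\rho^{k(1/p-1/2)}v_kD^{1/p}=D^{1/p-1/2}v_kD^{1/2}$.

If $r<\infty$, then \eqref{eq:dual} and \eqref{eq:test} give the required bound
\[
|\psi(k)|\rho_+^{-k\delta}=|h(v_k^*S_\psi^\delta v_k)|\le C\norm{v_k}_p\norm{v_k}_{r'}\lesssim C\rho_+^{-k\delta}.
\]

Let $r=\infty$. Put $y_k=v_k$ if $\rho<1$, and $y_k=\rho^{-k/2}v_k^*$ if $\rho>1$. These elements are orthonormal, and $y_ky_m=\sqrt{d_kd_m/d_{k+m}}\,y_{k+m}$ with $d_kd_m\ge d_{k+m}$. Evaluating in the unit vector $L^{-1/2}\sum_{m<L}y_m$ and letting $L\to\infty$, we get $\norm{\sum_ka_ky_k}_\infty\ge\sum_ka_k$ for finitely many $a_k\ge0$. Let $f$ be the polynomial in \eqref{eq:test} with $x_k=\overline{\psi(k)}$ for $k\le n$ and $x_k=0$ otherwise. Then
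\[
\sum_{k\le n}|\psi(k)|^2\le\Vert S_\psi^\delta f\Vert_\infty\lesssim C\Big(\sum_{k\le n}|\psi(k)|^2\Big)^{1/2}.
\]
Let $n\to\infty$.
\end{proof}

Finally, we turn to $\rho=1$. The following analogue of \cite{KS07} also shows that this value cannot in general be allowed in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:critical}
Let $\Sigma$ be a set of letters with $\Sigma\cap\overline\Sigma=\emptyset$. If $f\in\cP_1\cap\Pol_k$ is supported on words with letters in $\Sigma$, then $\norm f_\infty\lesssim\sqrt{k+1}\,\norm f_2$. For $N\ge3$, the polynomials $u_{1N}^k$ attain this order.
\end{proposition}

\begin{proof}
Let $e_m$ be the projection of $K^{\otimes m}$ onto the words beginning with a letter of $\Sigma$, with $e_0=0$. For $a+b=k$, put
\[
Z_a=\sum_mc(a,b,m)A_{a,b}(f)\otimes(1_m-e_m),\qquad Z_a'=\sum_mc(a,b,m)A_{a,b}(f)\otimes e_m.
\]
Then $f=\Pi\sum_a(Z_a+Z_a')\Pi$, and $\norm{Z_a},\norm{Z_a'}\lesssim\norm f_2$ by \eqref{eq:HS}. The range of $Z_a$ is supported on words whose longest initial segment with letters in $\Sigma$ has length $a$. The range of $(Z_a')^*$ is supported on words whose longest initial segment with letters in $\overline\Sigma$ has length $b$. So both families of ranges are orthogonal, and the upper bound follows.

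For the lower bound, let $\sigma=(1,N)$ and $f=e_\sigma^{\otimes k}$, a unit vector proportional to $u_{1N}^k$. For $i\in\{1,N\}$ put $n_i(a)=\Vert P_{2a}(e_i^{\otimes a}\otimes e_{\bar i}^{\otimes a})\Vert^2$. This is non-increasing in $a$, because $P_{2a+2}\le1\otimes P_{2a}\otimes1$. Lemma \ref{lem:product}(1) gives
\[
\norm f_\infty^2\ge\Vert f\cdot e_{\bar\sigma}^{\otimes k}\Vert_2^2=\sum_{a=0}^kc(a,k-a,a)^2\,n_1(a)n_N(a).
\]
It remains to see that $\lim_an_i(a)>0$. Decomposing $e_i^{\otimes a}\otimes e_{\bar i}^{\otimes a}\in H_a\otimes H_a$ by \eqref{eq:theta}, we find
\[
1=\sum_{b=0}^a\frac{d_{2a-2b}\,Q_i^b}{\Theta(a-b,b,a-b)}\,n_i(a-b)\lesssim\sum_{b=0}^a(qQ_i)^b\,n_i(a-b).
\]
For $N\ge3$ we have $Q_i+Q_i^{-1}<q+q^{-1}$, so $qQ_i<1$. If $n_i(a)\to0$, the right side would tend to $0$, which is impossible.
\end{proof}

\section{Applications}

\subsection{Central $L^p$-$L^r$ multipliers}\label{sec:mult}

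\begin{theorem}\label{thm:mult}
Let $O_F^+$ be of non-Kac type and $1\le p<r\le\infty$. Let $\varphi$ be a complex sequence, assumed non-negative if $(p,r)=(1,\infty)$. Then
\[
\norm{T_\varphi}_{L^p\to L^r}\approx\big\Vert\big(\varphi(k)\norm F^{4k\delta}\big)_{k\geq0}\big\Vert_{\ell^s}.
\]
In particular, $T_\varphi$ is bounded if and only if the right side is finite.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:main} with $\rho=\kappa$. For $p>1$, the lower bound is Theorem \ref{thm:optimal} with $i=j=1$. For $p=1$ and $r<\infty$ it follows by duality. If $\varphi\ge0$, then
\[
\Vert T_{\sqrt\varphi}f\Vert_2^2=h(f^*T_\varphi f)\le\norm{T_\varphi}_{L^1\to L^\infty}\norm f_1^2.
\]
So the case $(1,2)$ gives $\sum_k\varphi(k)\kappa^k\lesssim\norm{T_\varphi}_{L^1\to L^\infty}$.
\end{proof}

The heat semigroup of $O_F^+$ consists of the central multipliers with symbols $e^{-tc_k}$, where $c_k=U_k'(N_q)/U_k(N_q)$ and $U_k$ is the Chebyshev polynomial with $U_k(N_q)=d_k$. By \cite[Lemma 4.2]{Yo22}, we have $c_k=k/\sqrt{N_q^2-4}+O(1)$. Theorem \ref{thm:mult} thus extends \cite[Corollary 4.3]{Yo22} as follows.

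\begin{corollary}
Put $t_{p,r}=4\big(\frac1p-\frac1r\big)\sqrt{N_q^2-4}\,\log\norm F$. For $1<p<r<\infty$, the heat operator at time $t$ is bounded from $L^p(O_F^+)$ to $L^r(O_F^+)$ if and only if $t\ge t_{p,r}$. If $p<r$ and $p=1$ or $r=\infty$, it is bounded if and only if $t>t_{p,r}$.
\end{corollary}

\subsection{Comparison between Kosaki's interpolation spaces}\label{sec:kosaki}

The other embeddings of $L^\infty$ into $L^1$ considered in \cite{Ko84} lead to the norms
\[
\norm f_{p,\theta}=\Vert D^{\theta/p}fD^{(1-\theta)/p}\Vert_{L^p}=\Vert\nabla^{\theta/p}f\Vert_p,\qquad0\le\theta\le1.
\]
The critical rate depends on $\theta$. To treat the symmetric case $\theta=\frac12$, we replace the row in Proposition \ref{prop:large} by a full matrix.

\begin{theorem}\label{thm:kosaki}
Let $O_F^+$ be of non-Kac type, $1<p<r<\infty$, $0\le\theta\le1$ and $z\in\Comp$. The inequality
\[
\Big\Vert\sum_kz^kf_k\Big\Vert_{r,\theta}\lesssim\norm f_{p,\theta},\qquad f\in\Pol,
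\]
holds if and only if $|z|\le\norm F^{-4\delta\max\{\theta,1-\theta\}}$.
\end{theorem}

\begin{proof}
{\it Reduction.} Since $\norm{f^*}_{p,\theta}=\norm f_{p,1-\theta}$, we may assume $\theta\le\frac12$. Write $z=\zeta\kappa^{-(1-\theta)\delta}$. The inequality says that
\[
W_\theta f=\sum_k\zeta^k\kappa^{-k(1-\theta)\delta}\nabla^{-\theta\delta}f_k
\]
is bounded from $L^p$ to $L^r$. On $\Comp[u_{11}]$ this map is the central multiplier with symbol $\zeta^k\kappa^{-k\delta}$. So $|\zeta|\le1$ is necessary by Theorem \ref{thm:optimal}.

Conversely, $W_0$ is bounded uniformly in $|\zeta|\le1$ by Theorem \ref{thm:main}. An imaginary part of $\theta$ only rotates $\zeta$ and composes $W_\theta$ with a modular automorphism. By the three lines theorem, it suffices to bound $W_{1/2}$ uniformly in $|\zeta|\le1$. By duality and composition through $L^2$, we may assume $p\ge2$.

{\it A matrix inequality.} For a word $\omega$, put $\tau(\omega)=\frac12(|\omega|+\log_\kappa w(\omega))$. This function is non-negative and additive, and $\tau(\omega)+\tau(\bar\omega)=|\omega|$. As a diagonal operator on $\cF$ it commutes with $\Pi$. Let $\phi(t)=\max\{0,1-|t|\}$ and put
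\[
f_{\alpha\beta}=\phi(\tau-\beta)f_{\alpha+\beta},\qquad\alpha,\beta\in\mathbb Z,\quad\alpha+\beta\ge0.
\]
Since $0\le\tau\le k$ on $\Pol_k$, we have $f_{\alpha\beta}=0$ unless $\alpha,\beta\ge0$. Moreover, $f=\sum f_{\alpha\beta}$ and $\sum\norm{f_{\alpha\beta}}_2^2\le\norm f_2^2$. We claim that, for all $2\le p<r\le\infty$ and all real $\delta_1,\delta_2$ with $\delta_1+\delta_2=\frac1p-\frac1r$,
\begin{equation}\label{eq:matrix}
\norm{[g_{\alpha\beta}]_{\alpha,\beta\ge0}}_r\lesssim\norm f_p,\qquad g_{\alpha\beta}=\kappa^{-\delta_1\alpha-\delta_2\beta}\nabla^{-\delta_1}f_{\alpha\beta}.
\end{equation}
Imaginary parts of $\delta_1,\delta_2$ do not change the left side, and the estimate holds for $p=r=2$ and $\delta_1=\delta_2=0$. By interpolation as in Proposition \ref{prop:large}, it is enough to prove \eqref{eq:matrix} for $r=\infty$.

Consider $B_z=\kappa^{-z\tau/2}A(f)\nabla^z\kappa^{-z\tau/2}$. For $\operatorname{Re}z=0$, Lemma \ref{lem:hankel}(1) gives $\norm{B_z}\lesssim\norm f_\infty$. For $\operatorname{Re}z=\frac12$, its squared Hilbert--Schmidt norm is
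\[
\sum_\omega|f(\omega)|^2\sum_{a=0}^{|\omega|}\kappa^{-\tau_a/2},\qquad\text{where }\tau_a=\tau(\mu)+\tau(\bar\nu)\text{ for }\omega=\mu\nu,\ |\mu|=a.
\]
If $a<a'$ and $\omega'$ is the part of $\omega$ between the two cuts, then $\tau_a+\tau_{a'}\ge\tau(\overline{\omega'})+\tau(\omega')=a'-a$. Hence $\tau_a\ge|a-a_0|/2$, where $a_0$ minimizes $\tau_a$, and the inner sum is bounded uniformly in $\omega$. By interpolation, $\Vert B_{1/p}\Vert\lesssim\norm f_p$.

For $j\in\mathbb Z$, let $Z^j$ have blocks $Z^j_{a,b}=A_{a,b}(g_{a-j,b+j})$. By Lemma \ref{lem:product},
\[
g_{\alpha\beta}=\sum_{j=-\alpha}^{\beta}X_{\alpha+j,\beta-j}(Z^j),\qquad\text{so}\qquad\norm{[g_{\alpha\beta}]}_\infty\lesssim\sum_{j\in\mathbb Z}\Vert Z^j\Vert.
\]
Put $x=\tau(\mu)$, $y=\tau(\bar\nu)$ and $t=x-y-j$. Then $\log_\kappa w(\mu)=2x-|\mu|$ and $\log_\kappa w(\nu)=|\nu|-2y$. Hence the $(\mu,\bar\nu)$ entry of $Z^j$ is that of $B_{1/p}$ multiplied by
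\[
\phi(t)\,\kappa^{-(\delta_1-\delta_2)t}\,\kappa^{-(x+y)/(2p)}.
\]
Substitute $x+y=|j|+2y+t$ if $j\ge0$, and $x+y=|j|+2x-t$ if $j<0$. The multiplier becomes a product of three factors: the constant $\kappa^{-|j|/(2p)}$, a function of $x$ or of $y$ bounded by $1$, and $\phi(t)\kappa^{ct}$, where $c$ takes one of two fixed values. The last function is Lipschitz with compact support, so its Fourier transform is integrable. It is therefore a superposition of the multipliers $e^{i\xi(x-y-j)}$, $\xi\in\mathbb R$, each of which is isometric on $B(\cF)$. Thus $\Vert Z^j\Vert\lesssim\kappa^{-|j|/(2p)}\norm f_p$, and \eqref{eq:matrix} follows.

{\it Summation.} We have
\[
W_{1/2}f=\sum_{\alpha,\beta}\zeta^{\alpha+\beta}\kappa^{-(\alpha+\beta)\delta/2}\nabla^{-\delta/2}f_{\alpha\beta}.
\]
Choose $0<2\eps<\min\{\frac1r,\delta\}$ and $R=\kappa$. Apply \eqref{eq:col} to the sum over $\alpha$, and then \eqref{eq:row} to the sum over $\beta$ in each of the two resulting columns. This bounds $\Vert W_{1/2}f\Vert_r$ by a constant times the geometric mean of four matrix norms. Up to the diagonal contractions $(\zeta^\alpha)$ and $(\zeta^\beta)$, these are the left sides of \eqref{eq:matrix} with $\delta_i=\frac\delta2-\eps_i$ and with $\frac1r$ replaced by $\frac1r+\eps_1+\eps_2$, where $\eps_1,\eps_2\in\{\pm\eps\}$. Each of them is $\lesssim\norm f_p$.
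\end{proof}

\end{document}
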